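\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\RL}{R_{\mathrm{LOCC}}}
\newcommand{\RS}{R_{\mathrm{SEP}}}

\begin{document}

\begin{center}
{\Large\bf Separable Operations Outperform LOCC in the\\[3pt] Asymptotic Conversion of Multipartite Pure States}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The conversion of many copies of one pure entangled state into many copies of another is studied under two classes of operations: local operations with classical communication (LOCC), and separable operations. The two classes give the same rates for two parties, and recent work shows that they also agree for GHZ distillation from networks of pure bipartite states. In this paper, they are shown to differ in general. An explicit stabilizer state of seventeen parties is given, from which seven users distill GHZ states with the assistance of ten helpers. Its optimal LOCC rate is determined exactly, and a trace-preserving separable operation is shown to exceed it. The construction also shows that a public channel of product form can generate a secret key at a rate above the Csisz\'ar--Narayan capacity. The main tools are an entropic monotone that uses the fact that each LOCC message has a single sender, and a random binning filter that increases this monotone.
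\end{abstract}

\section{Introduction}

The asymptotic theory of entanglement began with \cite{BBPS}, which showed that the rate of conversion between two bipartite pure states under LOCC is the ratio of their entanglement entropies. The corresponding problem for more parties was formulated in \cite{BPRST}, and remains unsolved. A basic difficulty is that an LOCC protocol may have any number of rounds. Converse proofs therefore often use only the fact that each Kraus operator of the protocol is a tensor product of local operators. Channels with this property are called separable (SEP). It is natural to ask whether this relaxation changes any conversion rate between pure states.

Separable operations are known to be stronger than LOCC in single-copy tasks. They can distinguish states that LOCC cannot \cite{Domino}, and can distill from a mixed state where LOCC cannot \cite{CD}. For three parties, they can increase certain LOCC monotones \cite{CCL} and perform exact pure-state transformations that are impossible by LOCC \cite{HSK}. These results do not limit the rate of an LOCC protocol that processes many copies jointly and makes a vanishing error.

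In that regime, the known comparisons for pure states show no gap. On a bipartite pure state the two classes produce the same ensembles \cite{GG}. When any number of helpers assist two users, LOCC attains the minimum cut entropy \cite{SVW,HOW}, which bounds separable operations as well. Most recently, Shekhar and Elkouss \cite{SE} proved that the two classes have the same Greenberger--Horne--Zeilinger (GHZ) distillation rate on every network of pure bipartite states. Sun \cite{Sun} determined the LOCC rate for networks of GHZ states, with a converse that uses only the product form of the measurement. To our knowledge, no pair of pure states was known for which the two asymptotic rates differ.

The contribution of this paper is such a pair, in which the source is a stabilizer state and the target is a GHZ state. Two obstacles have to be overcome. The first is to find a converse that is additive and robust to errors, but is false for separable operations. We obtain it as a pure-state counterpart of the fractional partition bound of Csisz\'ar and Narayan \cite{CN04,CN08} for secret key generation with helpers. The second is to construct a trace-preserving separable operation that violates this converse. We do so already for a classical source, and then embed that source in a pure state.

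Section \ref{sec:model} describes the model and the state, and Section \ref{sec:main} states the results. Section \ref{sec:converse} proves the LOCC converse. Sections \ref{sec:locc} and \ref{sec:sep} give the schemes for LOCC and for separable operations. Section \ref{sec:conclusion} concludes the paper.

\section{System Model}\label{sec:model}

All logarithms are to base $3$, and $\F$ is the field with three elements. Shannon and von Neumann entropies are denoted by $H$ and $S$. The letters $u,v$ denote distinct elements of $[5]=\{1,\dots,5\}$.

There are seven {\em users} $T_1,\dots,T_7$ and ten {\em helpers} $P_{uv}=P_{vu}$, one for each edge of the complete graph on $[5]$. The parties share $n$ copies of a finite-dimensional pure state $\theta$. Their goal is the state
\[
\ket{\Gamma_M}=\frac{1}{\sqrt M}\sum_{k=1}^{M}\ket{k}_{T_1}\cdots\ket{k}_{T_7},
\]
with the helpers holding trivial systems. This is a conversion between two pure states of seventeen parties.

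In an LOCC protocol, the parties take turns to apply local instruments and broadcast the outcomes. The number of rounds is finite but may grow arbitrarily with $n$. A separable operation is a channel with Kraus operators $K_j=\bigotimes_i K_{j,i}$, with one factor for each party, such that $\sum_jK_j^\dagger K_j$ is the identity. Thus no postselection is allowed. Every LOCC protocol is separable, and so is a separable operation followed by an LOCC protocol that depends on its outcome $j$.

\begin{definition}
For $\mathcal O\in\{\mathrm{LOCC},\mathrm{SEP}\}$, let $M_{\mathcal O}(n,\epsilon)$ be the largest $M$ such that some operation in $\mathcal O$ maps $\theta^{\otimes n}$ to within trace distance $\epsilon$ of $\Gamma_M$. The distillation rate is
\[
R_{\mathcal O}(\theta)=\lim_{\epsilon\to0}\limsup_{n\to\infty}\frac1n\log M_{\mathcal O}(n,\epsilon).
\]
\end{definition}

We first describe a classical source for the fifteen parties other than $T_6$ and $T_7$. Let $y=(y_{v,u})$ be uniform on $\F^{20}$, with one coordinate for each {\em ordered} pair. Then
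\begin{equation}\label{eq:source}
P_{uv}\text{ observes }(y_{u,v},y_{v,u}),\qquad T_v\text{ observes }s_v=\sum_{u\ne v}y_{v,u}.
\end{equation}
In words, the symbol of each user is shared additively among the four adjacent helpers.

To define the quantum state, introduce further variables $r=(r_{v,u})\in\F^{20}$ and $e_v,e'_v\in\F^8$ for $v\in[5]$. Write $r_v=(r_{v,u})_{u\neq v}$, $e=(e_1,\dots,e_5)$ and $e'=(e'_1,\dots,e'_5)$. Our state is
\begin{equation}\label{eq:psi}
\ket\psi=3^{-60}\sum_{y,r,e,e'}\ \bigotimes_{v=1}^5\ket{s_v,r_v,e_v,e'_v}_{T_v}\ \bigotimes_{u<v}\ket{y_{u,v},y_{v,u}}_{P_{uv}}\ \ket{r,e}_{T_6}\ket{r+y,e'}_{T_7}.
\end{equation}
It is the uniform superposition over a linear code of dimension $120$, and hence is a stabilizer state. In $c$ copies of $\psi$ or of \eqref{eq:source}, each of $y_{v,u}$, $s_v$ and $r_{v,u}$ becomes a vector in $\F^c$.

The classical counterpart of a separable operation is the following.

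\begin{definition}
Suppose that party $i$ observes $z_i$. A {\em product-form discussion} is a public variable generated by a channel $W(\omega|z)=\prod_i w_i(\omega,z_i)$, where $w_i\ge0$ and $\sum_\omega W(\omega|z)=1$ for every $z$ in the product of the alphabets. A {\em perfect key} is a uniform variable that is independent of $\omega$ and that each user computes without error from $\omega$ and its own observation.
\end{definition}

The transcript of any interactive public discussion is of product form.

\section{Main Results}\label{sec:main}

\subsection{Preliminaries}

We use two known results. For a set $J$ of parties, $Z_J$ denotes their joint observation and $J^c$ the remaining parties. The first result concerns keys generated by interactive discussion, with vanishing error and leakage.

\begin{theorem}[\cite{CN04}]\label{th:CN}
The secret key capacity of a finite memoryless source $Z=(Z_i)$ for a set $\mathcal A$ of users is $H(Z)-\min\sum_i\rho_i$. The minimum is over real vectors $\rho$ such that
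\begin{equation}\label{eq:SW}
\sum_{i\in J}\rho_i\ge H(Z_J|Z_{J^c})
\end{equation}
for every nonempty set $J$ that does not contain $\mathcal A$.
\end{theorem}

The second is a coherent version of the underlying random binning scheme, for the case without helpers.

\begin{theorem}[\cite{VC}]\label{th:VC}
Let $Z=(Z_i)$ be the result of measuring a multipartite pure state in local orthonormal bases. If $\rho\ge0$ satisfies \eqref{eq:SW} for every nonempty proper subset $J$ of the parties, then LOCC distills GHZ states among all the parties at rate at least $H(Z)-\sum_i\rho_i$.
\end{theorem}

\subsection{Main Theorem}

\begin{theorem}\label{th:main}
The state \eqref{eq:psi} satisfies
\[
\RL(\psi)=\frac{245}{12},\qquad \RS(\psi)\ge\frac{245}{12}+\frac{5}{192}\log\frac{256}{243}.
\]
In particular, $\RS(\psi)>\RL(\psi)$.
\end{theorem}

By adding idle parties, the separation holds for any number of parties from seventeen on. Its classical core is the next theorem.

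\begin{theorem}\label{th:key}
The secret key capacity of the source \eqref{eq:source} for the users $T_1,\dots,T_5$ is $5/8$, that is, $80$ trits per $128$ samples. A product-form discussion on $128$ samples generates a perfect key with $3^{80}(256/243)^5$ values.
\end{theorem}

Hence the converse part of Theorem \ref{th:CN} cannot be derived from the product form of the transcript alone.

We now outline the proof. Let $B_v=\{T_v\}\cup\{P_{uv}:u\ne v\}$, and define for pure states of the seventeen parties
\begin{equation}\label{eq:E}
E=\frac12\sum_{v=1}^5\big[S(T_v)+S(B_v)\big]+S(T_6)+S(T_7)-S(T_6T_7).
\end{equation}
The ten sets $\{T_v\}$ and $B_v$ cover each party other than $T_6,T_7$ exactly twice. This makes $E$ an LOCC monotone, and gives $\RL\le E/6$. Related entropic monotones appear in \cite{CMS}, and the need for fractional covers in key generation with helpers was shown in \cite{Chan}.

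Both of our schemes restrict $y$ to a random coset-like set and then apply Theorem \ref{th:VC}. We describe the second stage once.

An {\em edge code} of length $c$ consists of a vector space $\cX_{uv}=\cX_{vu}$ over $\F$ for each edge, and a nonempty set $\Omega\subseteq\prod_{u<v}\cX_{uv}$. We require that $V_v=\bigoplus_{u\ne v}\cX_{uv}$ have dimension at most $c$ for each $v$, and we regard $\cX_{uv}$ as a subspace of both $V_u$ and $V_v$. For $x=(x_{uv})$, let $x_v=(x_{uv})_{u\neq v}\in V_v$. With $x$ uniform on $\Omega$, put
\[
\tau(\Omega)=\sum_{v=1}^5H(x_v)-H(x).
\]
A state is {\em of type $\Omega$} if it is obtained from the expansion of $\psi^{\otimes c}$ by keeping only the terms with
\begin{equation}\label{eq:type}
y_{v,u}=b_{v,u}+L_vx_{uv}\quad\text{for all }v,u,\qquad x\in\Omega,
\end{equation}
and normalizing. Here the vectors $b_{v,u}\in\F^c$ and the injective linear maps $L_v:V_v\to\F^c$ are known to all parties.

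\begin{lemma}\label{le:distill}
Suppose that $H(x_v)$ is the same for all $v$, and that $\tau(\Omega)\le3c$. Then LOCC converts any state of type $\Omega$, exactly and with certainty, into a pure state $\varphi_\Omega$ that does not depend on $b$ or $L$, and
\[
\RL(\varphi_\Omega)\ge20c+\tau(\Omega)/6 .
\]
\end{lemma}
\begin{proof} See Appendix \ref{app:distill}. \end{proof}

LOCC reaches a code with $\tau=5c/2$, and the converse shows that this is optimal. For $c=128$, a separable operation reaches a nonlinear code with $\tau>5c/2$.

\section{Converse Proof for LOCC}\label{sec:converse}

\begin{lemma}\label{le:mono}
Suppose that one party measures a pure state $\theta$, with one Kraus operator per outcome, and obtains $\theta_j$ with probability $p_j$. Then $E(\theta)\ge\sum_jp_jE(\theta_j)$.
\end{lemma}
\begin{proof}
Let $i$ be the measuring party. For a set $J$ of parties, put
\[
\Delta(J)=S(J)_\theta-\sum_jp_jS(J)_{\theta_j}.
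\]
Since all the states are pure, $\Delta(J)=\Delta(J^c)$. If $i\notin J$, the marginal of $\theta$ on $J$ is the average of the marginals of the $\theta_j$, so $\Delta(J)$ is the Holevo information of that ensemble. Holevo information is nonnegative and does not increase under partial trace. Hence $\Delta\ge0$ on all sets, and $\Delta(J')\le\Delta(J)$ whenever $J'\subseteq J$ and $i\notin J$.

Suppose that $i\notin\{T_6,T_7\}$. Exactly two of the ten sets $\{T_v\},B_v$ contain $i$. For each such set $J$, the complement $J^c$ contains $T_6$ and $T_7$ but not $i$. Therefore $\Delta(J)=\Delta(J^c)\ge\Delta(T_6T_7)$. These two terms have total weight one in \eqref{eq:E}, so they compensate for the negative term.

Suppose that $i\in\{T_6,T_7\}$. Then
\[
\Delta(\{i\})=\Delta(\{i\}^c)\ge\Delta(\{T_6,T_7\}^c)=\Delta(T_6T_7),
\]
and the negative term is again compensated. In both cases the remaining terms are nonnegative.
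\end{proof}

\begin{lemma}\label{le:converse}
Every pure state $\theta$ of the seventeen parties satisfies $\RL(\theta)\le E(\theta)/6$.
\end{lemma}
\begin{proof}
Consider a protocol that maps $\theta^{\otimes n}$ to within trace distance $\epsilon$ of $\Gamma_M$. Refine it so that every Kraus index is announced, and every discarded system is first measured in a basis and the result announced. The average output is unchanged. For each transcript $t$, of probability $p_t$, the output is now a pure state $\theta_t$ of seven $M$-dimensional registers. By additivity of $E$ and Lemma \ref{le:mono},
\[
nE(\theta)\ge\sum_tp_tE(\theta_t).
\]

When the helpers are trivial, $E=\sum_{i=1}^7S(T_i)-S(T_6T_7)$. This equals $6\log M$ on $\Gamma_M$. Let $\delta_t=\sqrt{1-|\langle\Gamma_M|\theta_t\rangle|^2}$ be the trace distance between $\theta_t$ and $\Gamma_M$. Then $\sum_tp_t\delta_t^2\le\epsilon$, and so $\sum_tp_t\delta_t\le\sqrt\epsilon$. By \cite{Aud}, the entropies of two $d$-dimensional states at trace distance at most $\delta$ differ by at most $\delta\log d+1$. Applying this to the eight terms gives
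\[
E(\theta_t)\ge(6-9\delta_t)\log M-8 .
\]
Thus $nE(\theta)\ge(6-9\sqrt\epsilon)\log M-8$. Letting $n\to\infty$ and then $\epsilon\to0$ proves the lemma.
\end{proof}

\underline{Evaluation on $\psi$}: The entropy of a marginal is at most the entropy of its diagonal in the computational basis. For $v\in[5]$ this gives
\[
S(T_v)\le1+4+16=21,\qquad S(B_v)\le8+4+16=28,
\]
where we used that $s_v$ is a function of the eight helper symbols in $B_v$. Similarly, $S(T_6)\le60$ and $S(T_7)\le60$.

The labels held by $T_6$ and $T_7$ together determine $(y,r,e,e')$, and so do the labels held by the other fifteen parties. Hence \eqref{eq:psi} is a Schmidt decomposition across this cut, and $S(T_6T_7)=120$. It follows that
\begin{equation}\label{eq:Epsi}
E(\psi)\le\tfrac52(21+28)+60+60-120=\tfrac{245}{2}.
\end{equation}
Lemma \ref{le:converse} now gives $\RL(\psi)\le245/12$.

\underline{The Classical Source}: The source \eqref{eq:source} has entropy $20$. The observations of $\{T_v\}$ and $B_v$ have entropies $1$ and $8$. Apply \eqref{eq:SW} to the complements of these ten sets. None of the complements contains all five users, and each of the fifteen parties lies in exactly eight of them. Summing gives $8\sum_i\rho_i\ge5\cdot19+5\cdot12=155$. By Theorem \ref{th:CN}, the capacity is at most $20-155/8=5/8$.

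\section{Achievability Proof for LOCC}\label{sec:locc}

Take $c=4$, and label the four coordinates of each vector $y_{v,u}$ by the elements of $[5]\setminus\{v\}$.

\underline{Measurement and Transmission}: Helper $P_{uv}$ projectively measures and announces seven linear functions of its eight symbols:
\begin{itemize}
\item the three coordinates of $y_{v,u}$ other than coordinate $u$;
\item the three coordinates of $y_{u,v}$ other than coordinate $v$;
\item the difference of the two remaining coordinates.
\end{itemize}
One free symbol $x_{uv}$ is left on each edge. The resulting state has the form \eqref{eq:type} with $\cX_{uv}=\F$ and $\Omega=\F^{10}$, where $L_v$ places $x_{uv}$ in coordinate $u$.

\underline{GHZ Generation}: Here $H(x_v)=4$ and $\tau(\Omega)=20-10=10$. Repeating the measurement on disjoint blocks and applying Lemma \ref{le:distill}, we obtain
\[
\RL(\psi)\ge\tfrac14\left(80+\tfrac{10}{6}\right)=\tfrac{245}{12}.
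\]

\underline{Key Generation}: For the classical source, the same announcements reveal $x_v$ to $T_v$ and are independent of $x$. Eight samples thus give each pair of users two secret trits. The five paths $(v,v+1,v-1,v+2,v-2)$, with indices modulo $5$, cover each edge exactly twice. Each path yields one common secret trit by one-time padding, as in \cite{PIN}. Hence the rate $5/8$ is achievable.

\section{Achievability Proof for Separable Operations}\label{sec:sep}

The scheme is given in Section \ref{ssec:tech}, and the choice of its parameters is explained in Section \ref{ssec:intuition}.

\subsection{Technical Proof}\label{ssec:tech}

Throughout this section, $c=128$ and $Q=3^{128}$.

\underline{Codebook Generation}: The code consists of independent {\em layers} of two kinds.
\begin{itemize}
\item For each of the ten triangles in $[5]$, there are $8$ {\em triangle layers}. Such a layer assigns a trit to each edge of the triangle. Its rule at a vertex is that the two trits meeting there are different.
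\item There are $15$ {\em pentagon layers}. Such a layer assigns a trit to each of the edges $12,23,34,45,51$. Its rule at a vertex is that the two trits meeting there are equal.
\end{itemize}
The triangle layer is the encoding used by Liang and Vaidya \cite{LV} to test equality of three six-valued inputs.

Let $\cX_{uv}$ be the space of all trits on the edge $uv$. Each vertex lies in $48+15=63$ layers, so $\dim V_v=126$. Let $A_v\subseteq V_v$ be the set of vectors that obey all the rules at $v$, and let
\[
\Omega=\{x: x_v\in A_v\text{ for all }v\in[5]\}.
\]
A triangle layer has six valid assignments, and a pentagon layer has three. In either case, the two trits at any one of its vertices determine the assignment. Therefore $H(x)=80\log6+15$ and $H(x_v)=48\log6+15$, which gives
\begin{equation}\label{eq:tau}
\tau(\Omega)=160\log6+60=320+20\log\frac{256}{243}.
\end{equation}
This is less than $3c$, so Lemma \ref{le:distill} applies.

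For $I\subseteq[5]$, let $N(I)$ be the number of pairs $(x,\alpha)\in\prod_{u<v}\cX_{uv}\times\prod_vA_v$ such that $\alpha_v=x_v$ for all $v\in I$. In particular, $N([5])=|\Omega|$.

\begin{lemma}\label{le:count}
For every $I\subseteq[5]$, we have $N(I)\le|\Omega|\,(Q-1)^{5-|I|}$.
\end{lemma}
\begin{proof}
The count is a product over the layers. Suppose that $m$ vertices of a layer lie in $I$. A triangle layer contributes
\[
6^3\cdot27,\qquad6^2\cdot18,\qquad6\cdot12,\qquad6
\]
for $m=0,1,2,3$, respectively. This is $5832\cdot9^{-m}$, with an extra factor $3/4$ when $m=3$. A pentagon layer contributes $3^{5-m}\cdot3^{5-m}$ for $m\le4$, and $3$ for $m=5$. This is $3^{10}\cdot9^{-m}$, with an extra factor $3$ when $m=5$.

Let $j=|I|$. There is nothing to prove for $j=5$. For $j\le4$, the set $I$ contains $\binom j3$ triangles, and each vertex lies in $63$ layers. Hence
\begin{equation}\label{eq:ratio}
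\frac{N(I)}{|\Omega|}=3^{126(5-j)}\,\kappa\left(\frac34\right)^{8\binom j3},\qquad
\kappa=\left(\frac43\right)^{80}3^{-15}=243\left(\frac{256}{243}\right)^{20}.
\end{equation}
Since $Q-1>8.9\cdot3^{126}$, it suffices to check that $\kappa(3/4)^{8\binom j3}\le8.9^{5-j}$. We have $\kappa<243\cdot1.054^{20}<700$ and $(3/4)^8<0.101$. For $j\le2$, the claim follows from $700<8.9^3$. For $j=3$, it follows from $70.7<8.9^2$. For $j=4$, the left side is less than $1$.
\end{proof}

\underline{Random Binning Filter}: Let $\omega=(L,b)$, where each $L_v$ is an injective linear map $V_v\to\F^c$ and each $b_{v,u}\in\F^c$. Let $p(\omega)$ be the uniform distribution on such tuples. Given $\omega$, each party has a local test:
\begin{itemize}
\item $P_{uv}$ accepts if $y_{u,v}=b_{u,v}+L_ux_{uv}$ and $y_{v,u}=b_{v,u}+L_vx_{uv}$ for some $x_{uv}\in\cX_{uv}$;
\item $T_v$ accepts if $s_v=\sum_{u\neq v}b_{v,u}+L_v\alpha_v$ for some $\alpha_v\in A_v$.
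\end{itemize}
By injectivity, the witnesses $x_{uv}$ and $\alpha_v$ are unique when they exist.

Let $z=(s,y)$ be an {\em arbitrary} tuple of values of these registers. Call it {\em valid} if all five syndromes
\[
\sigma_v=s_v-\sum_{u\ne v}y_{v,u}
\]
are zero. Let $a_\omega(z)$ be the indicator that all fifteen parties accept, and define
\[
q(z)=\sum_\omega p(\omega)a_\omega(z),\qquad q_0=|\Omega|\,Q^{-20}.
\]

\begin{lemma}\label{le:accept}
We have $q(z)\le q_0$ for every $z$, with equality if $z$ is valid.
\end{lemma}
\begin{proof}
Since witnesses are unique, $q(z)$ is the sum over $(x,\alpha)$ of the probability that $(x,\alpha)$ is the witness. Fix $(x,\alpha)$. For any $L$, the tests of the helpers prescribe all twenty vectors $b_{v,u}$, an event of probability $Q^{-20}$. On this event, the test of $T_v$ becomes
\begin{equation}\label{eq:test}
L_v(\alpha_v-x_v)=\sigma_v .
\end{equation}
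If $\alpha_v=x_v$, then \eqref{eq:test} holds exactly when $\sigma_v=0$. If $\alpha_v\ne x_v$, the left side is uniform on the $Q-1$ nonzero vectors of $\F^c$. In that case \eqref{eq:test} is impossible for $\sigma_v=0$, and has probability $1/(Q-1)$ otherwise.

Let $I=\{v:\sigma_v=0\}$. Only pairs with $\{v:\alpha_v=x_v\}=I$ contribute, and there are at most $N(I)$ of them. The maps $L_v$ are independent, so Lemma \ref{le:count} gives
\[
q(z)\le Q^{-20}\,N(I)\,(Q-1)^{-(5-|I|)}\le q_0 .
\]
For $I=[5]$, both inequalities are equalities.
\end{proof}

\underline{The Separable Operation}: Let $\Pi_\omega=\sum_za_\omega(z)\ket z\bra z$. It is the tensor product of the projectors onto the local acceptance sets. Take the Kraus operators
\begin{equation}\label{eq:kraus}
K_\omega=\sqrt{p(\omega)/q_0}\;\Pi_\omega\quad\text{for each }\omega,\qquad
K'_z=\sqrt{1-q(z)/q_0}\;\ket z\bra z\quad\text{for each }z,
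\end{equation}
extended by the identity on all other registers. They are well defined by Lemma \ref{le:accept}, and each is a product over the seventeen parties. Moreover,
\[
\sum_\omega K_\omega^\dagger K_\omega+\sum_zK_z'^\dagger K'_z=\sum_z\left[\frac{q(z)}{q_0}+1-\frac{q(z)}{q_0}\right]\ket z\bra z
\]
is the identity. Thus \eqref{eq:kraus} is a trace-preserving separable operation. Normalizing a random local test by its acceptance probability in this way is familiar from zero-communication protocols with abort \cite{KLLRX}.

\underline{GHZ Generation}: The state $\psi^{\otimes128}$ is supported on valid tuples, so every $K'_z$ annihilates it. On a valid tuple, \eqref{eq:test} forces $\alpha_v=x_v$ for all $v$. Hence $\Pi_\omega$ keeps exactly the terms of the form \eqref{eq:type}, and every outcome that occurs leaves a state of type $\Omega$.

Apply \eqref{eq:kraus} to disjoint blocks of $128$ copies, and then the LOCC protocol of Lemma \ref{le:distill}. By \eqref{eq:tau},
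\[
\RS(\psi)\ge20+\frac{\tau(\Omega)}{6\cdot128}=\frac{245}{12}+\frac5{192}\log\frac{256}{243}.
\]
Together with Sections \ref{sec:converse} and \ref{sec:locc}, this proves Theorem \ref{th:main}.

\underline{Key Generation}: For the classical source, the diagonals of the operators $K_\omega^\dagger K_\omega$ and $K_z'^\dagger K'_z$ define a product-form discussion. Its output on the source is always some $\omega$. Given $\omega$, the witness $x$ is uniform on $\Omega$, and $T_v$ knows $x_v$.

Consequently, the three users of each triangle $t$ share a uniform key $k_t$, which we identify with an integer modulo $6^8$. All five users share a uniform key $k_0\in\F^{15}$. These eleven keys and $\omega$ are mutually independent.

With indices modulo $5$, let $t_v=\{v-1,v,v+1\}$ and $t'_v=\{v-2,v,v+2\}$. These are the ten triangles, and $t_v\cup t'_v=[5]$. User $T_v$ announces $k_{t_v}+k_{t'_v}$, which preserves the product form of the discussion. Every user knows one of the two summands, and so learns $k_{t_v}$. The announcements are independent of $(k_0,k_{t_1},\dots,k_{t_5})$. This tuple is therefore a perfect key, with $3^{15}6^{40}=3^{80}(256/243)^5$ values. This completes the proof of Theorem \ref{th:key}.

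\begin{corollary}
The additive LOCC monotone $E$ can be increased by a deterministic separable transformation between pure states.
\end{corollary}
\begin{proof}
The scheme maps $\psi^{\otimes128}$ to $\varphi_\Omega$ with certainty. By Lemmas \ref{le:distill} and \ref{le:converse}, and by \eqref{eq:tau} and \eqref{eq:Epsi},
\[
E(\varphi_\Omega)\ge120\cdot128+\tau(\Omega)>128\cdot\tfrac{245}{2}\ge E(\psi^{\otimes128}).\qedhere
\]
\end{proof}

\subsection{Intuitive Justification of the Parameters}\label{ssec:intuition}

This subsection is not needed for the proofs. With $\kappa$ as in \eqref{eq:ratio}, we have $\tau(\Omega)=\frac52\cdot126+\log\kappa$. The quantity $\log\kappa$ measures how much less likely it is for all five users to match their helpers than independence would predict. Triangle layers raise it, and pentagon layers lower it.

Each user checks $126$ symbols with a bin index of $128$ symbols, and so has two symbols to spare. To beat the LOCC value $\frac52\cdot128$, we need $\log\kappa>5$, which is {\em half} of the ten spare symbols.

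Trace preservation imposes a limit in the other direction. No invalid input may pass the filter more often than a valid one. Each user with a nonzero syndrome lowers the acceptance probability by a factor of about $9$. If at most two syndromes vanish, then at least three users pay this factor, which allows $\log\kappa$ to be almost $6$. If three or four syndromes vanish, the corresponding users contain a triangle, whose layers supply the missing factor. The pentagon layers matter only when all five syndromes vanish, and they tune $\log\kappa$ into the window between $5$ and $6$. With $k$ users in place of five, this window would be $k<\log\kappa<2(k-2)$, which is first nonempty at $k=5$.

Finally, $T_6$ and $T_7$ together record $y$. This prevents an LOCC protocol from exploiting coherence between different values of $y$ at no cost in $E$. Each of them alone is independent of $y$, so the filter leaves $S(T_6)$ and $S(T_7)$ unchanged. The variables $e$ and $e'$ supply enough entanglement for the binning constraints in Lemma \ref{le:distill} to hold.

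\section{Conclusion}\label{sec:conclusion}

We have shown that LOCC and separable operations lead to different asymptotic conversion rates between multipartite pure states, even from a stabilizer state to a GHZ state. A general characterization of LOCC rates must therefore use more than the product form of the Kraus operators. The same holds for the secret key capacity with helpers. The gap in our example is small, and its separable rate is only bounded from below. We have not determined whether a gap exists for three parties, or for GHZ distillation from pure states without helpers.

\appendix
\vspace{8mm}
\noindent{\Large\bf Appendix}

\section{Proof of Lemma \ref{le:distill}}\label{app:distill}

\underline{Reduction to the Seven Users}: In a state of type $\Omega$, the registers of $P_{uv}$ hold a known injective function of $x_{uv}$. The register $s_v=\sum_ub_{v,u}+L_vx_v$ of $T_v$ holds a known injective function of $x_v$. These parties relabel their registers as $\ket{x_{uv}}$ and $\ket{x_v}$.

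Each helper then measures in the Fourier basis of $\cX_{uv}$ and announces the result. This multiplies each term by a phase that is a known function of $x_{uv}$. For $u<v$, user $T_u$ holds $x_{uv}$ and removes that phase.

Fix injective linear maps $\iota_v:V_v\to\F^c$, independently of $b$ and $L$. Choose invertible linear maps $G_v$ of $\F^c$ with $G_vL_v=\iota_v$. User $T_7$ subtracts $b$ from its register $r+y$. Then $T_v$, $T_6$ and $T_7$ apply $G_v$ to their vectors with index $(v,u)$, for all $u\neq v$. Renaming the summation variable $G_vr_{v,u}$ as $r_{v,u}$, we obtain
\[
\ket{\varphi_\Omega}\propto\sum_{x\in\Omega}\ \sum_{r,e,e'}\ \bigotimes_{v=1}^5\ket{x_v,r_v,e_v,e'_v}_{T_v}\ \ket{r,e}_{T_6}\ket{r+\eta(x),e'}_{T_7},
\]
where $\eta(x)_{v,u}=\iota_vx_{uv}$. This state does not depend on $b$ or $L$. Note that $\eta$ is injective, and that its components with first index $v$ depend only on $x_v$.

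\underline{Entropies}: Let $Z=(Z_1,\dots,Z_7)$ be the result of measuring $\varphi_\Omega$ in the computational basis. Write $h=H(x_v)$, $\tau=\tau(\Omega)$ and $R=20c+\tau/6$. Then
\[
H(Z_v)=h+20c\ \ (v\in[5]),\qquad H(Z_6)=H(Z_7)=60c,\qquad H(Z)=H(x)+100c .
\]
For $J\subseteq\{1,\dots,7\}$, let $D(J)=\sum_{i\in J}H(Z_i)-H(Z_J)$. We claim that
\begin{equation}\label{eq:D}
D(J)\le(|J|-1)R\quad\text{for every nonempty }J,
\end{equation}
with equality when $|J|=7$.

The claim is trivial for $|J|=1$, so assume $|J|\ge2$. Let $I=J\cap[5]$, $j=|I|$ and $x_I=(x_v)_{v\in I}$. Put $\tau_I=jh-H(x_I)$. By subadditivity of entropy, $\tau_I\le\tau\le3c$. There are three cases.

1. $J$ contains neither $6$ nor $7$. Then $D(J)=\tau_I\le R\le(|J|-1)R$.

2. $J$ contains exactly one of $6$ and $7$, so that $j\ge1$. Both $Z_6$ and $Z_7$ are uniform and independent of $x$. Together with $x_I$, either one determines $r_v$ for all $v\in I$. It also determines one of $e_v,e'_v$ for each $v\in I$, and leaves the other uniform. Hence $H(Z_J)=H(x_I)+60c+8cj$, and
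\[
D(J)=\tau_I+12cj\le jR .
\]

3. $J$ contains both $6$ and $7$. Since $\eta$ is injective, $Z_J$ determines $Z$. Hence
\[
D(J)=j(h+20c)+20c-H(x).
\]
This expression and the bound $(j+1)R$ are both affine in $j$. At $j=0$ we have $20c-H(x)\le R$. At $j=5$ both equal $120c+\tau$. So \eqref{eq:D} holds for $0\le j\le5$, with equality at $j=5$.

\underline{Binning Rates}: Set $\rho_i=H(Z_i)-R$. Equality in \eqref{eq:D} for the full set gives $\sum_i\rho_i=H(Z)-R$. For every nonempty proper subset $J$, \eqref{eq:D} gives $\sum_{i\in J}\rho_i\le H(Z_J)-R$. Subtracting,
\[
\sum_{i\in J^c}\rho_i\ge H(Z)-H(Z_J)=H(Z_{J^c}|Z_J).
\]
These are the constraints \eqref{eq:SW}, and they imply $\rho\ge0$. Theorem \ref{th:VC}, applied to the seven users, gives $\RL(\varphi_\Omega)\ge H(Z)-\sum_i\rho_i=R$. \hfill$\square$

\end{document}
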